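# A short counting proof of the deterministic streaming lower bounds for clique and independent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diddapur recently proved that, for $\beta\le \sqrt n/(36\log n)$, a deterministic one-pass streaming algorithm needs $\Omega(n^2/(\beta\log n))$ bits to find a $\beta$-approximate maximum clique or maximum independent set. We give a self-contained proof of both results in about a page. One pigeonhole argument replaces all of the information theory. For independent sets, the proof also removes the logarithm and gives the optimal bound $\Omega(n^2/\beta)$ for all $\beta\le\sqrt n/9$.

## 1. Introduction

A one-pass streaming algorithm knows a vertex set $V$ of size $n\ge2$. It reads the edges of a simple graph $G$ on $V$, each exactly once and in arbitrary order, and then outputs a set of vertices. For $\beta\ge1$, a *$\beta$-approximate maximum clique* is a clique of size at least $\omega(G)/\beta$. A *$\beta$-approximate maximum independent set* is an independent set of size at least $\alpha(G)/\beta$. Logarithms are to base 2.

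### Previous results

Halldórsson, Sun, Szegedy and Wang [5] showed that the randomized space complexity of these problems is $n^2/\beta^2$ up to polylogarithmic factors, for $\beta\le n^{1-\varepsilon}$.

The best known deterministic algorithm is folklore and uses $O(n^2/\beta)$ bits. It splits $V$ into $\lfloor\beta\rfloor$ nearly equal parts, stores the adjacency matrix of each part, and returns the best solution inside a single part.

The best previous deterministic lower bound is due to Diddapur [3, Theorems 1.1 and 1.2]: both problems need $\Omega(n^2/(\beta\log n))$ bits when $\beta\le\sqrt n/(36\log n)$. To my knowledge, the proof in [3] is the only previous one. It analyses a random gadget by information theory and introduces a message-wise mutual information. It uses the superadditivity of that quantity to find a gadget about which the memory says little, and then studies the graph of edges whose presence the algorithm is certain of.

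### What is new

We give an elementary proof of the following theorem.

**Theorem 1.** *Consider a deterministic one-pass streaming algorithm that uses $s$ bits of memory.*

**(a)** *If it always outputs a $\beta$-approximate maximum independent set, where $1\le\beta\le\sqrt n/9$, then*
$$s>\frac{n^2}{360\,\beta}.$$

**(b)** *If it always outputs a $\beta$-approximate maximum clique, where $1\le\beta\le\sqrt n/(36\log n)$, then*
$$s>\frac{n^2}{1440\,\beta\log n}.$$

Part (b) is Diddapur's clique theorem, over the same range of $\beta$. Part (a) improves the independent set theorem of [3] by a factor of order $\log n$, both in the bound and in the range. It shows that the folklore algorithm is optimal up to a constant factor in this range. Our streams only insert edges and never repeat one, so the bounds also hold when deletions are allowed.

The simplification comes from comparing just *two* inputs that lead to the same memory state. We find two such inputs by counting (Lemma 2), and each part of the theorem then follows in a few lines. The proof needs no input distribution, no entropy, no separate single-gadget analysis, and no description of what the algorithm knows.

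### Credit for the ingredients

Packing many blocks into the vertex set comes from [5]. Diddapur [3] chooses a subset of each block and splits the edges between the two halves of the stream according to a random graph. We keep the first idea, and keep the second for cliques only. Diddapur also remarks on an analogy with the Equality problem.

Our count is the standard Hamming-ball bound from coding theory. Codes were used for deterministic streaming lower bounds by Alon, Matias and Szegedy [1]. The second half of the stream in part (a) is a two-input version of the "missing graph" of Assadi, Chen and Sun [2] and Ye [6].

## 2. The proof

We identify a graph on $V$ with its edge set, and write $K(S)$ for the set of all pairs of vertices in $S$.

An algorithm with $s$ bits of memory has at most $2^s$ states. Let $\sigma(X)$ be its state after reading the graph $X$ in lexicographic order. We use only the following immediate consequence of determinism.

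> $(\ast)$ If $\sigma(X)=\sigma(X')$ and $Y$ is disjoint from $X\cup X'$, then "$X$ followed by $Y$" and "$X'$ followed by $Y$" are valid streams on which the algorithm gives the same output.

### 2.1 A pigeonhole lemma

**Lemma 2.** *Let $k$ be an integer with $1\le k\le\sqrt n/9$. Give each graph on $V$ a label, using at most $2^{n^2/(360k)}$ labels in total. Then there are two graphs $H,H'$ with the same label, and a set $S$ of at least $k+1$ vertices, such that $S$ is a clique in $H$ and an independent set in $H'$.*

*Proof.* Let $q$ be the largest power of two with $6kq\le n$. Since $n\ge81k^2$, we have $q>n/(12k)>6k$. Fix a set $T\subseteq\mathbb F_q$ of size $6k$, and regard $T\times\mathbb F_q$ as a subset of $V$. The $q^2$ *lines*
$$\{(x,ax+b):x\in T\},\qquad a,b\in\mathbb F_q,$$
have $6k$ points each, and any two of them share at most one point.

A *selection* $A$ consists of a subset $A_L\subseteq L$ for every line $L$. There are $64^{kq^2}$ selections. Give $A$ the label of the graph
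$$H_A=\bigcup_L K(A_L).$$

For any selections $A,B$ and any line $L$, the set $A_L\setminus B_L$ is a clique in $H_A$. It is independent in $H_B$, because it avoids $B_L$ and no other line contains two of its points. So it suffices to find $A,B$ with the same label and $|A_L\,\triangle\,B_L|>2k$ for some $L$. The larger of $A_L\setminus B_L$ and $B_L\setminus A_L$ then serves as $S$.

Suppose there is no such pair. The number of subsets of a line that differ from a given subset in at most $2k$ points is
$$\sum_{j=0}^{2k}\binom{6k}{j}\le\sum_{j=0}^{6k}\binom{6k}{j}2^{2k-j}=4^k\left(\frac32\right)^{6k}<48^k.$$
Hence each label is carried by at most $48^{kq^2}$ selections. The number of labels is therefore at least
$$\left(\frac{64}{48}\right)^{kq^2}>2^{2kq^2/5}>2^{n^2/(360k)},$$
where we used $(4/3)^5>4$ and $q>n/(12k)$. This is a contradiction. $\square$

### 2.2 Independent sets: proof of Theorem 1(a)

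Suppose $s\le n^2/(360\beta)$. Label each graph $F$ by $\sigma(F)$, and apply Lemma 2 with $k=\lfloor\beta\rfloor$ to get $H,H',S$. Continue both streams with all the pairs that belong to neither graph:
$$Y=K(V)\setminus(H\cup H').$$

By $(\ast)$, the algorithm outputs the same set on $H\cup Y$ and on $H'\cup Y$. This set is independent in both graphs. Their union is the complete graph, so the output has at most one vertex.

On the other hand, $S$ spans no edge of $H'$, and it spans no edge of $Y$ because $K(S)\subseteq H$. Thus $\alpha(H'\cup Y)\ge k+1>\beta$, so the output must have more than one vertex. This is a contradiction. $\square$

### 2.3 Cliques: proof of Theorem 1(b)

Fix a graph $R$ on $V$ with $\omega(R)\le2\log n$ and $\alpha(R)\le2\log n$. Such a graph exists by Erdős's classical argument [4]. Indeed, for $t=\lfloor2\log n\rfloor+1\ge3$, the fraction of graphs on $V$ that have a clique or independent set of size $t$ is at most $\binom nt2^{1-\binom t2}<2^{1+t/2}/t!<1$.

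Suppose $s\le n^2/(1440\beta\log n)$, and put $k=\lfloor4\beta\log n\rfloor$. Then $1\le k\le\sqrt n/9$ and $s\le n^2/(360k)$. Label each graph $F$ by $\sigma(F\cap R)$, and apply Lemma 2 to get $H,H',S$. Let
$$Y=K(S)\setminus R,\qquad G=(H\cap R)\cup Y,\qquad G'=(H'\cap R)\cup Y.$$
Since $Y$ is disjoint from $R$, $(\ast)$ shows that the algorithm outputs the same set on $G$ and on $G'$.

Because $K(S)\subseteq H$, the set $S$ is a clique in $G$. So the output has at least $(k+1)/\beta>4\log n$ vertices.

Because $S$ is independent in $H'$, every edge of $G'$ inside $S$ is a non-edge of $R$. Every edge of $G'$ inside $V\setminus S$ is an edge of $R$. A clique of $G'$ therefore has at most $\alpha(R)$ vertices in $S$ and at most $\omega(R)$ vertices outside $S$. So the output has at most $4\log n$ vertices. This is a contradiction. $\square$

This completes the proof of Theorem 1.

## 3. Two remarks

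Neither remark is needed for the theorem.

**Estimating the clique number.** In Section 2.3 we have $\omega(G)>\beta\,\omega(G')$. Hence the bound in part (b) also holds for algorithms that only output a number between $\omega(G)/\beta$ and $\omega(G)$.

**Why the range stops near $\sqrt n$.** The proof works unchanged when $\sigma(X)$ is an arbitrary $s$-bit message from Alice, who holds $X$, to Bob, who holds $Y$. So Theorem 1, like the bounds in [3], holds for one-way two-party communication. In that model the range in part (a) is best possible up to a constant factor: for $\beta=\lceil\sqrt{2n}\,\rceil$, a message of $n\lceil\log n\rceil$ bits suffices.

To see this, let Alice repeatedly remove a maximum independent set from what remains of her graph. She sends the resulting partition $V_1,V_2,\dots$ of $V$. Bob outputs a largest set that is independent in $Y$ and lies inside one part. This set is independent in $X\cup Y$; let $t\ge1$ be its size.

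A maximum independent set $I$ of $X\cup Y$ meets each part in at most $t$ vertices. Suppose $|I|>\beta t$. Then for each $i\le\beta$, more than $\beta-i+1$ vertices of $I$ remain when $V_i$ is chosen, so $|V_i|>\beta-i+1$. Summing over $i$ gives $n>\beta(\beta+1)/2>n$, which is impossible. Thus $t\ge|I|/\beta$.

Extending part (a) to, say, $\beta=n^{0.6}$ would therefore require an argument that goes beyond two parties.
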